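\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of \v Semrl's theorem on order embeddings of real matrix domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$, $n\ge 2$, be the space of real symmetric $n\times n$ matrices with Loewner's order. \v Semrl proved that, up to translations, every order embedding of an open connected subset of $S_n$ into $S_n$ has the form $X\mapsto T(XA+I)^{-1}XT^t$. We give a short, self-contained proof which treats all $n\ge2$ at once. Matrix inversion and a dimension count reduce the problem to Cauchy's functional equation.
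\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, vectors in $\R^n$ are columns, and $S_n$ is the space of real symmetric $n\times n$ matrices. The superscript $t$ denotes transposition. We write $X\le Y$ when $Y-X$ is positive semidefinite and $X<Y$ when it is positive definite. A map $\phi$ from a subset of $S_n$ into $S_n$ is an \emph{order embedding} if
$$
X\le Y\iff \phi(X)\le\phi(Y)
$$
for all $X,Y$ in that subset. Such a map is injective. Nothing is assumed about its continuity or its range.

A \emph{matrix domain} is a nonempty open connected subset of $S_n$. Since translations respect the order, it suffices to study embeddings which are defined at $0$ and fix it. Given $A\in S_n$, let $\W_A$ consist of those $X\in S_n$ for which $XA+I$ is invertible, and let $\U_A$ be the component of $0$ in $\W_A$. Our purpose is to give a simple proof of the following result of \v Semrl \cite[Theorem 1.2]{Se}.

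\begin{theorem}\label{main}
Let $n\ge2$, let $\U\subset S_n$ be a matrix domain containing $0$, and let $\phi:\U\to S_n$ be an order embedding with $\phi(0)=0$. Then, for some $A\in S_n$ and some invertible real $n\times n$ matrix $T$, we have $\U\subset\U_A$ and
\begin{equation}\label{form}
\phi(X)=T(XA+I)^{-1}XT^t
\end{equation}
for all $X\in\U$.
\end{theorem}

The hermitian counterpart was obtained earlier by Mori and \v Semrl \cite{MoS} using holomorphic maps. In the real case the only proof known to us is the one in \cite{Se}. For $n\ge3$ it rests on the fundamental theorem of projective geometry. For $n=2$ it uses a separate argument leading to the classification of order automorphisms of effect algebras \cite{Se2}. The passage from local to global then requires an identity theorem for order embeddings and a study of their maximal extensions.

None of this is needed below. We consider $F(Z)=\phi(Z^{-1})^{-1}$ and show that for each unit vector $x$ there is a vector $y$ such that $y^tF(Z)y$ increases whenever $x^tZx$ does. Any $\dim S_n+1$ of the functions $y^tF(Z)y$ are linearly dependent, and one such dependence forces $F$ to be affine. Hence $\phi$ is locally rational, and the identity theorem for real analytic functions finishes the proof.

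Several ingredients come from earlier work. Lemma \ref{rank} and its proof are a streamlined version of \cite[Lemma 2.14]{Se}. The use of the trace to find a point of continuity is taken from \cite[Lemma 6.2]{MoS}, and analytic continuation is used in that paper as well. Testing a positive matrix against matrices of rank one goes back to Busch and Gudder \cite{BG}. For bijective maps, inversion has been used to pass from intervals to cones \cite{Dr,Mo}, and linear dependence among extreme rays is a known reason for order isomorphisms of cones to be affine \cite{AS,LGI,NS}. The last step of Lemma \ref{affine} is the usual treatment of Pexider's equation, compare \cite{ANW,RB}. Lemma \ref{linear} is classical; see \cite{Sch} for the hermitian version. What we add is the use of a dependence among linear functionals, rather than among rays, in a form that needs neither surjectivity nor continuity of $F$.

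Section 2 contains three lemmas, all proved in full, and Section 3 derives the theorem from them. The final remarks include a short proof of the converse.

\section{Preliminary results}

We use the intervals $[B,C]=\{X\in S_n: B\le X\le C\}$ and $(B,C)=\{X\in S_n: B<X<C\}$; the latter is an open set. The standard basis of $\R^n$ is $e_1,\ldots,e_n$, and $e=e_1+\cdots+e_n$. Projections are orthogonal. We recall three standard facts.
\begin{itemize}
\item[(a)] If $0\le B\le C$, then $\Image B\subset\Image C$.
\item[(b)] If $B,C>0$, then $B\le C\iff C^{-1}\le B^{-1}$.
\item[(c)] If $B>0$, $c>0$ and $x\in\R^n$, then $c\,xx^t\le B\iff c\,x^tB^{-1}x\le1$.
\end{itemize}
With $u=\sqrt c\,B^{-1/2}x$, the last one just says that $uu^t\le I\iff u^tu\le1$.

Let us call an order embedding $\phi:[0,I]\to S_n$ \emph{normalized} if
$$
\phi(0)=0=\lim_{s\downarrow0}\phi(sI).
$$

\begin{lemma}\label{rank}
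If $\phi$ is a normalized order embedding, then $\rank\phi(sP)=\rank P$ for every projection $P$ and every $s\in(0,1]$. In particular, $\phi(X)>0$ whenever $0<X\le I$.
\end{lemma}

\begin{proof}
Include $P$ in a chain of projections $0=P_0\le P_1\le\cdots\le P_n=I$ with $\rank P_j=j$, and put $V_j=\Image\phi(sP_j)$. By (a), $V_0\subset V_1\subset\cdots\subset V_n$. It suffices to show that all these inclusions are strict, for then $\dim V_j=j$.

Suppose that $V_j=V_{j+1}$. Let $Q$ be the projection onto this space, and choose $\delta>0$ with $\delta Q\le\phi(sP_j)$. For small $r\in(0,s]$ we have $0\le\phi(rP_{j+1})\le\phi(rI)\le\delta I$, and $\Image\phi(rP_{j+1})\subset V_{j+1}$ by (a). Hence
$$
\phi(rP_{j+1})\le\delta Q\le\phi(sP_j).
$$
This gives $rP_{j+1}\le sP_j$, contrary to (a).

Finally, if $0<X\le I$, then $\phi(X)\ge\phi(sI)>0$ for small $s>0$.
\end{proof}

The next lemma is the heart of the argument. It does not involve matrices.

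\begin{lemma}\label{affine}
Let $k\ge3$ and let $\Omega$ be a nonempty, relatively open, convex subset of $H=\{z\in\R^k: z_1+\cdots+z_k=0\}$. Let $h_1,\ldots,h_k:\Omega\to\R$ be linearly dependent functions such that, for all $z,w\in\Omega$ and all $i$,
\begin{equation}\label{mono}
z_i<w_i\ \Longrightarrow\ h_i(z)<h_i(w).
\end{equation}
Then the functions $h_i$ are affine, and their span has dimension $k-1$.
\end{lemma}

\begin{proof}
Take any nontrivial relation
\begin{equation}\label{rel}
c_1h_1+\cdots+c_kh_k=0.
\end{equation}
If $c_j=0$ for some $j$, choose $v\in H$ with $v_i=c_i$ for all $i\ne j$. For $z\in\Omega$ and small $r>0$, condition (\ref{mono}) gives $\sum_i c_i\,(h_i(z+rv)-h_i(z))>0$, contradicting (\ref{rel}). So no $c_j$ vanishes. Thus any $k-1$ of the functions are linearly independent, which proves the claim about the span.

We next show that $h_i$ is a continuous function of $z_i$ alone. For $s$ in the open interval $J_i=\{z_i:z\in\Omega\}$ put
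$$
g_i^-(s)=\sup\{h_i(w): w\in\Omega,\ w_i<s\},\quad
g_i^+(s)=\inf\{h_i(w): w\in\Omega,\ w_i>s\}.
$$
By (\ref{mono}), these numbers are finite and $g_i^-(z_i)\le h_i(z)\le g_i^+(z_i)$ for $z\in\Omega$. If $v\in H$ and $v_i>0$, then $h_i(z+rv)\to g_i^+(z_i)$ as $r\downarrow0$. Indeed, given $w\in\Omega$ with $w_i>z_i$, we have $g_i^+(z_i)\le h_i(z+rv)<h_i(w)$ for all small $r>0$. Likewise, the limit is $g_i^-(z_i)$ if $v_i<0$. The two vectors
$$
v^\pm=(\pm1,\,2,\ldots,2,\,4-2k\mp1)\in H
$$
both have a negative last coordinate, because $k\ge3$. Evaluating (\ref{rel}) at $z+rv^\pm$ and letting $r\downarrow0$, we obtain, for both choices of sign,
$$
c_1g_1^\pm(z_1)+\sum_{i=2}^{k-1}c_ig_i^+(z_i)+c_kg_k^-(z_k)=0.
$$
Hence $g_1^+=g_1^-$, and by symmetry $g_i^+=g_i^-=:g_i$ for every $i$. It follows that $h_i(z)=g_i(z_i)$. The function $g_i$ is increasing and its one-sided limits are $g_i^\pm$, so it is continuous.

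Now fix $z\in\Omega$. For all sufficiently small real $a,b$, relation (\ref{rel}) gives
$$
c_1g_1(z_1+a+b)+c_2g_2(z_2-a)+c_3g_3(z_3-b)+\sum_{i>3}c_ig_i(z_i)=0.
$$
Add the equations for $(a,b)$ and $(0,0)$, and subtract those for $(a,0)$ and $(0,b)$. We find that $f(a)=g_1(z_1+a)-g_1(z_1)$ satisfies Cauchy's equation $f(a+b)=f(a)+f(b)$ near $0$. Being continuous, $f$ is linear near $0$. So $g_1$ is locally affine, and hence affine, on $J_1$. The same argument applies to every $g_i$.
\end{proof}

\begin{lemma}\label{linear}
Every linear order embedding $L:S_n\to S_n$ has the form $L(X)=RXR^t$ with $R$ invertible.
\end{lemma}

\begin{proof}
The restriction of $L$ to $[0,I]$ is normalized. By Lemma \ref{rank}, $L(e_ie_i^t)=y_iy_i^t$ for some vectors $y_i$, and the matrix $Y$ with columns $y_1,\ldots,y_n$ satisfies $YY^t=L(I)>0$. Passing to $X\mapsto Y^{-1}L(X)(Y^{-1})^t$, we may assume that $L$ fixes each $e_ie_i^t$.

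Let $i\ne j$ and $B=L(e_ie_j^t+e_je_i^t)$. For every real $r$,
$$
e_ie_i^t+rB+r^2e_je_j^t=L\big((e_i+re_j)(e_i+re_j)^t\big)\ge0.
$$
The diagonal entries are nonnegative for all $r$, so $B$ has zero diagonal. In a positive semidefinite matrix, the row and the column through a zero diagonal entry vanish. Hence $B$ is a multiple of $e_ie_j^t+e_je_i^t$. Thus $L([x_{ij}])=[c_{ij}x_{ij}]$ for certain constants $c_{ij}$ with $c_{ii}=1$. By Lemma \ref{rank} again, $[c_{ij}]=L(ee^t)=uu^t$ for some vector $u$. Therefore $L(X)=DXD$, where $D={\rm diag}\,(u_1,\ldots,u_n)$ and $u_i^2=1$.
\end{proof}

\section{Proof of the main result}

We first establish the formula on an interval.

\begin{proposition}\label{local}
Let $\phi:[0,I]\to S_n$ be a normalized order embedding. Then there are $A\in S_n$ and an invertible matrix $T$ such that $(0,I)\subset\W_A$ and (\ref{form}) holds for all $X\in(0,I)$.
\end{proposition}

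\begin{proof}
By Lemma \ref{rank} and (b), the formula
$$
F(Z)=\phi(Z^{-1})^{-1}
$$
defines an order embedding of the open convex set $\Omega=\{Z\in S_n:Z>I\}$.

Let $x$ be a unit vector. By Lemma \ref{rank}, $\phi(xx^t)=yy^t$ for some $y\ne0$. We claim that for $Z,W\in\Omega$,
\begin{equation}\label{key}
x^tZx<x^tWx\ \Longrightarrow\ y^tF(Z)y<y^tF(W)y.
\end{equation}
Assume the first inequality and put $s=1/(x^tZx)\in(0,1)$. By (c), $s\,xx^t\le Z^{-1}$ and $s\,xx^t\not\le W^{-1}$. The nonzero matrix $\phi(s\,xx^t)$ lies between $0$ and $yy^t$, so by (a) it equals $c\,yy^t$ with $c>0$. Hence $c\,yy^t\le\phi(Z^{-1})$ and $c\,yy^t\not\le\phi(W^{-1})$. Using (c) once more, we get $y^tF(Z)y\le 1/c<y^tF(W)y$, as claimed.

Every $Z\in S_n$ satisfies
$$
e^tZe+\sum_{i<j}(e_i-e_j)^tZ(e_i-e_j)+\sum_{i}(-n)\,e_i^tZe_i=0.
$$
There are $k=1+\binom n2+n=\dim S_n+1\ge4$ summands here. Denote them by $\ell_1(Z),\ldots,\ell_k(Z)$, and write $\ell_i(Z)=a_i\,x_i^tZx_i$ with $a_i\ne0$ and $x_i$ a unit vector. These numbers determine all entries of $Z$. So $(\ell_1,\ldots,\ell_k)$ is a linear isomorphism of $S_n$ onto the hyperplane $H$ of Lemma \ref{affine}, and we use it to identify the two spaces.

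Let $y_i$ correspond to $x_i$ as in (\ref{key}), and put
$$
h_i(Z)=a_i\,y_i^tF(Z)y_i,\qquad Z\in\Omega.
$$
By (\ref{key}) these functions satisfy (\ref{mono}), whatever the sign of $a_i$. They belong to the space $\mathcal E$ of functions spanned by the entries of $F$. As $\dim\mathcal E\le\dim S_n=k-1$, they are linearly dependent. Lemma \ref{affine} now shows that they are affine and span $\mathcal E$. Hence $F$ is affine:
$$
F(Z)=L(Z)+C,\qquad Z\in\Omega,
$$
with $L:S_n\to S_n$ linear and $C\in S_n$.

Any two matrices in $S_n$ can be moved into $\Omega$ by adding the same large multiple of $I$, so $L$ is an order embedding. By Lemma \ref{linear}, $F(Z)=R(Z+A)R^t$ with $R$ invertible and $A=R^{-1}C(R^{-1})^t$. Let $X\in(0,I)$. Since $F(X^{-1})$ is invertible, so are $X^{-1}+A$ and $XA+I=X(X^{-1}+A)$. With $T=(R^{-1})^t$ we obtain
\[
\phi(X)=F(X^{-1})^{-1}=T(X^{-1}+A)^{-1}T^t=T(XA+I)^{-1}XT^t.\qedhere
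\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_0\in\U$ and choose $\varepsilon>0$ with $[X_0-\varepsilon I,X_0+\varepsilon I]\subset\U$. The function $s\mapsto\tr\phi(X_0-sI)$ is monotone on $(0,\varepsilon)$, so it has a point of continuity $s_0$ there. Put $B=X_0-s_0I$ and
$$
\phi_0(X)=\phi(B+\varepsilon X)-\phi(B),\qquad X\in[0,I].
$$
The matrices $\phi_0(sI)$ are positive semidefinite and their traces tend to $0$ as $s\downarrow0$. Thus $\phi_0$ is a normalized order embedding. By Proposition \ref{local}, $\phi$ is real analytic on the open set $(B,B+\varepsilon I)$, which contains $X_0$. Hence $\phi$ is real analytic on all of $\U$.

In particular, $\phi$ is continuous at $0$, so for a small $\delta>0$ the map $X\mapsto\phi(\delta X)$ is a normalized order embedding of $[0,I]$. Let $A_0,T_0$ be the matrices which Proposition \ref{local} provides for it. Then (\ref{form}) holds on $(0,\delta I)$ with $A=A_0/\delta$ and $T=T_0/\sqrt\delta$. So the map $\psi(X)=T^{-1}\phi(X)(T^{-1})^t$ satisfies
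\begin{equation}\label{ident}
(XA+I)\,\psi(X)=X
\end{equation}
on a nonempty open subset of $\U$. Both sides are real analytic on the connected set $\U$, and therefore (\ref{ident}) holds throughout $\U$. Consequently,
$$
(XA+I)(I-\psi(X)A)=XA+I-XA=I,\qquad X\in\U.
$$
Thus $\U\subset\W_A$, and (\ref{ident}) yields (\ref{form}) on $\U$. Since $\U$ is connected and contains $0$, it lies in $\U_A$.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item The hypothesis $n\ge2$ was used only to ensure that $k\ge3$ in Lemma \ref{affine}. For $n=1$ we have $k=2$, and both the lemma and the theorem fail, as one sees by considering arbitrary strictly increasing functions. The third coordinate rules out both jumps and nonlinearity.

\item Unlike the proof in \cite{Se}, ours does not use the converse statement \cite[Proposition 1.1]{Se}. To complete the classification we include a short proof of it. The algebraic identities and the differentiation along segments are as in \cite{MoS}, and the count of eigenvalues is a variant of \cite[Lemma 2.25]{Se}.

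\begin{proposition}\label{converse}
For every $A\in S_n$, the map $\psi_A(X)=(XA+I)^{-1}X$ is an order embedding of $\U_A$ and a homeomorphism of $\U_A$ onto $\U_{-A}$.
\end{proposition}

\begin{proof}
Let $X\in\W_A$. From $(XA+I)X=X(AX+I)$ we get $\psi_A(X)=X(AX+I)^{-1}=\psi_A(X)^t$. Moreover $I-\psi_A(X)A=(XA+I)^{-1}$, so $\psi_A(X)\in\W_{-A}$ and $\psi_{-A}(\psi_A(X))=X$. Thus $\psi_A$ and $\psi_{-A}$ are mutually inverse homeomorphisms between $\W_A$ and $\W_{-A}$. They fix $0$, so $\psi_A(\U_A)=\U_{-A}$. By symmetry, it remains to show that $\psi_A(X)\le\psi_A(Y)$ whenever $X,Y\in\U_A$ and $X\le Y$.

For $Z\in S_n$ consider the symmetric matrix $G(Z)=AZA+A=A(ZA+I)$. Its kernel contains $\Ker A$, and a nonzero vector annihilated by $ZA+I$ cannot lie in $\Ker A$. Hence $Z\in\W_A$ if and only if $\rank G(Z)=\rank A$. By continuity of eigenvalues, the numbers $p$ and $q$ of positive and negative eigenvalues of $G(Z)$ are then constant on $\U_A$, with $p+q=\rank A$. If $X\le Z\le Y$, then $G(X)\le G(Z)\le G(Y)$. So $G(Z)$ has at least $p$ positive and at least $q$ negative eigenvalues, and $Z\in\W_A$. The identity
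$$
\psi_A(W)-\psi_A(Z)=(WA+I)^{-1}(W-Z)(AZ+I)^{-1},\qquad W\in\W_A,
$$
shows that the derivative of $\psi_A$ at such a point $Z$ in the direction $Y-X$ is $(ZA+I)^{-1}(Y-X)(AZ+I)^{-1}\ge0$. Integration along the segment from $X$ to $Y$ completes the proof.
\end{proof}

Combining this with Theorem \ref{main} and a translation, we also recover \cite[Corollary 1.3]{Se}: an order embedding carries a matrix domain homeomorphically onto a matrix domain.
\end{enumerate}

\end{document}
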